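# Polarized lensing and quasiperiodic oscillations of the charged Kalb–Ramond black hole: birefringence and a $10^{-19}$ bound on Lorentz violation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the lensing and timing constraints on the electrically charged Kalb–Ramond black hole (QKR BH). The action admits this solution only if its photon coupling is tied to the Lorentz-violating (LV) parameter $\alpha$, and that coupling makes the vacuum birefringent. We separate the modified Maxwell equations exactly. One polarization follows the conical spacetime metric, while the other sees an exact Reissner–Nordström geometry. There are two shadows, with size ratio $\sqrt{1-\alpha}$ for every charge. We derive the delay between the two modes and an inequality that turns a measured polarization into a limit on $\alpha$. Published data give $|\alpha|\lesssim10^{-18}$ around Sgr A\* and, under stated plasma assumptions, $|\alpha|\lesssim10^{-10}$ near the horizon of M87\*. In the field of the Sun, X-ray polarimetry of the Crab gives $|\alpha|<7\times10^{-20}$, an interval over six orders of magnitude narrower than the best earlier one for this geometry. This also removes a degeneracy between $\alpha$ and the charge in twin-peak quasiperiodic oscillations (QPOs).

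## I. Introduction

Lorentz symmetry breaks spontaneously when a tensor field acquires a vacuum expectation value [1]. For the Kalb–Ramond (KR) two-form [2], a neutral black hole was found in [3] and a charged one in [4]. Jha [5] confronted the charged solution with observations. Shadow sizes gave $-0.090\le\alpha\le0.009$ for M87\* and $-0.060\le\alpha\le0.126$ for Sgr A\*, while QPO fits gave $\alpha\simeq-0.3$ and $-0.2$.

Tighter limits exist. Stellar orbits around Sgr A\* have been used in [6, 7], and the precession of S2 restricts $|\alpha|$ to a few times $10^{-4}$ [6]. If the same geometry describes the Earth or the Sun, Gravity Probe B gives $-6.3\times10^{-12}\le\alpha\le3.9\times10^{-12}$ [8] and the Shapiro delay gives $-6.1\times10^{-13}\le\alpha\le2.8\times10^{-14}$ [3]. The last is the strongest limit we know for this geometry.

The lensing analyses in [5, 6] let light follow null geodesics of the metric. The closest work, by Araújo Filho [6], normalizes the asymptotic region and treats minimally coupled test radiation in closed form. Övgün, Pantig and Panotopoulos [9] note that one must specify which polarization or probe is being followed. In the theory of [4] the photon is necessarily nonminimally coupled, and we work out the consequences.

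Two of the ideas we use are established. Nonminimal couplings give polarization-dependent light cones [10] and shadows [11]. Birefringence can be bounded by the survival of polarization, as Kostelecký and Mewes showed for the Standard-Model Extension [12]. Their limits, $10^{-32}$ to $10^{-37}$, assume a background that is uniform over cosmological distances. They would supersede ours if the KR field were also assumed to have that form. Our limits concern the radial background of the black hole solution itself. To our knowledge, the two optical geometries of this solution, the delay between them and the resulting bounds are new.

QPOs have also been fitted with several KR models [5, 13]. We show that in the model of [5] a twin peak fixes only a curve in parameter space, on which polarimetry selects one point.

Section II introduces the black hole and its electromagnetic modes. Section III treats strong lensing, Sec. IV derives the observables and bounds, and Sec. V treats QPOs. We conclude in Sec. VI. We set $G=c=1$.

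## II. The QKR BH and its electromagnetic modes

The KR field couples to gravity through $\varepsilon B^{\mu\lambda}B^\nu{}_\lambda R_{\mu\nu}$ and to light through [4]

$$
\mathcal L_m=-\tfrac12F^{\mu\nu}F_{\mu\nu}-\eta\,(B^{\mu\nu}F_{\mu\nu})^2 . \tag{1}
$$

At the minimum of its potential, $B=(b_0/\sqrt2)\,dt\wedge dr$. Define $\alpha=\varepsilon b_0^2/2<1$ and $\lambda=2\eta b_0^2$. The solution is

$$
ds^2=-A\,dt^2+\frac{dr^2}{A}+r^2d\Omega^2,\qquad A=\frac1{1-\alpha}-\frac{2M}{r}+\frac{Q^2}{(1-\alpha)^2r^2}. \tag{2}
$$

For a radial electric field $E_r$, the gravitational and KR equations, Eqs. (11a) and (12) of [4], read

$$
A''+\frac{2A'}{r}=\frac{2(1-\lambda)}{1-\alpha}E_r^2,\qquad \alpha\Big(A''+\frac{2A'}r\Big)=2\lambda E_r^2 .
$$

For $E_r\neq0$ they are compatible only if

$$
\lambda=\alpha , \tag{3}
$$

which is Eq. (22) of [4]. This is a relation between constants of the action. In a theory that contains the QKR BH, it therefore holds around neutral bodies too.

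Since $A(\infty)\ne1$, we normalize the clock, as in [6]. Put

$$
\sigma=\sqrt{1-\alpha},\qquad T=t/\sigma,\qquad \mu=\sigma^2M,\qquad \zeta=\frac{Q^2}{\sigma^6M^2}.
$$

Then

$$
ds^2=-f\,dT^2+\frac{\sigma^2dr^2}{f}+r^2d\Omega^2,\qquad f=1-\frac{2\mu}{r}+\frac{\zeta\mu^2}{r^2}. \tag{4}
$$

Horizons exist for $\zeta\le1$. The mass entering Kepler's law is $\mu$.

We treat light as a test field on the fixed background $(g,B)$, as is usual in lensing. For $Q=0$ this is exact at linear order. For $Q\neq0$ it omits mixing terms that carry fewer derivatives of the perturbations.

In a static orthonormal frame, $(B^{\mu\nu}F_{\mu\nu})^2=2b_0^2E_r^2$. Equations (1) and (3) then give

$$
\mathcal L_m=\sigma^2E_r^2+E_\perp^2-\mathcal B^2, \tag{5}
$$

where $\mathcal B$ is the magnetic field. The vacuum is a uniaxial medium with a radial optical axis.

The field equations separate. Let $a,c$ label the $(T,r)$ plane, with wave operator $\Box_2$ and volume form $\epsilon_{ac}$. Let $Y$ be a normalized real spherical harmonic and $N=l(l+1)>0$.

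For odd parity, take the potential $\psi_o\,{*dY}$, with the dual taken on the unit sphere. Angular integration of (5) gives $-N(\nabla\psi_o)^2-N^2\psi_o^2/r^2$. Hence $\Box_2\psi_o=N\psi_o/r^2$.

For even parity, choose the gauge in which the potential is $v_aY\,dx^a$, and write $v_{ac}=2\nabla_{[a}v_{c]}$. The reduced Lagrangian is $-\frac12\sigma^2r^2v_{ac}v^{ac}-Nv_av^a$, with field equation

$$
\nabla_a(\sigma^2r^2v^{ac})=Nv^c .
$$

Set $v_{ac}=\epsilon_{ac}\psi_e/r^2$ and take the curl. This gives $\Box_2\psi_e=N\psi_e/(\sigma^2r^2)$.

With $dr_*=\sigma\,dr/f$, both equations take the form

$$
\big(-\partial_T^2+\partial_{r_*}^2\big)\psi=\frac{f\,l(l+1)}{s^2r^2}\,\psi,\qquad s=\begin{cases}1&\text{ordinary mode }(o),\\ \sigma&\text{extraordinary mode }(e).\end{cases} \tag{6}
$$

The corresponding optical metrics are

$$
ds_s^2=-f\,dT^2+\frac{\sigma^2dr^2}{f}+s^2r^2d\Omega^2 . \tag{7}
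$$

The ordinary mode is polarized normal to the plane of the ray and follows the spacetime metric. The extraordinary mode is polarized in that plane. Its metric is $\sigma^2$ times the Reissner–Nordström (RN) metric with time $T/\sigma$, so it sees no conical defect.

## III. Strong lensing of the two polarizations

Consider an equatorial ray of (7) with conserved frequency $\omega$ and angular momentum $L$, and set $b=L/(s\omega)$. The null condition gives

$$
\left|\frac{d\phi}{dr}\right|=\frac{\sigma}{s}\,\frac{b}{r^2\sqrt{1-b^2f/r^2}},\qquad \left|\frac{dT}{dr}\right|=\frac{\sigma}{f\sqrt{1-b^2f/r^2}} . \tag{8}
$$

In the variables $\chi=s\phi/\sigma$ and $\mathcal T=T/\sigma$, each mode obeys the RN ray equations. The modes therefore share the photon sphere $r=\mu x_m$ and the critical value $b_m$:

$$
x_m=\frac{3+\sqrt{9-8\zeta}}2,\qquad b_m=\mu\sqrt{\frac{2x_m^3}{x_m-1}} . \tag{9}
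$$

Near $b_m$ the deflection angle is $-\bar a\ln(b/b_m-1)+\bar b+o(1)$ [14]. Rescaling Tsukamoto's RN coefficients [15] according to (8) gives

$$
\bar a_s=\frac\sigma s\sqrt{\frac{x_m}{2x_m-3}},\qquad
\bar b_s=\bar a_s\ln\frac{32(2x_m-3)^3\big(\sqrt{2x_m-2}-\sqrt{2x_m-3}\big)^2}{(x_m-1)^2}-\pi . \tag{10}
$$

The case $s=1$ is the known result for metric geodesics [6] and agrees with the table of [5]. For the extraordinary mode, $\alpha$ drops out at fixed $\zeta$.

The two modes also have different travel times. Fix the radii of source and observer, and follow a continuous family of RN rays between them with total angle $\chi$. By (8),

$$
\mathcal T=b\chi+\int\frac{\sqrt{1-b^2f/r^2}}{f}\,|dr| .
$$

The $b$-derivative of the integral is $-\chi$. A turning point adds no boundary term, because the integrand vanishes there. Hence $d\mathcal T/d\chi=b$.

If source and observer are separated by a swept angle $\Phi$, then $T_o=\sigma\mathcal T(\Phi/\sigma)$ and $T_e=\sigma\mathcal T(\Phi)$. The delay is therefore exactly

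$$
\tau\equiv T_o-T_e=\sigma\int_\Phi^{\Phi/\sigma}b(\chi)\,d\chi=(1-\sigma)\,\Phi\,\langle b\rangle , \tag{11}
$$

where $\langle b\rangle$ is the mean of $b$ over the interval. Orbital data already require $|\alpha|<10^{-3}$, so below we use the leading term

$$
\tau=\tfrac12\,\alpha\,b\,\Phi . \tag{12}
$$

## IV. Observables and constraints

An interferometer at $r=D\gg\mu$ measures the ratio of transverse wavenumber to frequency, $\theta=L/(\omega D)=sb/D$. The two shadow radii are

$$
\theta^o_\infty=\frac{b_m}{D},\qquad \theta^e_\infty=\sqrt{1-\alpha}\;\theta^o_\infty . \tag{13}
$$

Their ratio is independent of mass, distance and charge. The cancellations between $\alpha$ and $Q$ reported in [5] can thus hold for at most one polarization. No QKR BH with $\alpha\ne0$ reproduces the Schwarzschild shadow in both.

At fixed orbital mass, $\theta_\infty^o$ measures only the charge, as found in [6]. For Sgr A\*, the $1\sigma$ limit $b_m\ge4.55\mu$ gives the familiar RN bound $\sqrt\zeta\le0.80$ [16].

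The delay is far more sensitive to $\alpha$ than the shadow size, because it is compared with a wave period. Refer the Stokes parameters $(I,\mathcal Q,\mathcal U,\mathcal V)$ to the direction on the sky that points towards the central mass. Then $\mathcal Q$ is the intensity difference of the two modes, and $W=\mathcal U+i\mathcal V$ is their coherence. Propagation in vacuum multiplies $W$ by $e^{2\pi i\nu\tau}$.

Let $w_0(\nu)$ be the initial value of $W/I$, and let $g(\nu)$ be the detected spectrum, normalized to unit area. The measured coherence is

$$
\bar w=\int g\,w_0\,e^{2\pi i\nu\tau}\,d\nu .
$$

Write $\mathrm{TV}$ for total variation, including jumps at the ends of the support. Define the effective bandwidth by $\mathrm{TV}(gw_0)=2/\Delta\nu$. For constant $w_0$ and single-peaked $g$, we have $\Delta\nu\ge1/\max g$, because $|w_0|\le1$. For a flat band this lower limit is its width.

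One integration by parts gives

$$
|\bar w|\le\frac{\mathrm{TV}(gw_0)}{2\pi|\tau|}=\frac1{\pi\,\Delta\nu\,|\tau|}.
$$

For an extended source, apply this to each element and average over the flux, using the smallest values of $\Delta\nu$ and $b\Phi$. With (12), a measured $u=\mathcal U/I$ implies

$$
\boxed{\;|\alpha|\le\frac{2}{\pi\,\Delta\nu\;b\Phi\;|u|}\;} \tag{14}
$$

The intrinsic degree and angle of polarization need not be known. We need only a lower limit on $\Delta\nu$, which expresses that the source polarization does not oscillate across the band. If the polarization has degree $p$ and makes an angle $\Delta$ with the direction of the central mass, then $|u|=p\,|\sin2\Delta|$.

**Constraint from the Sun.** We assume, as in [3], that the solution describes the solar exterior. IXPE observed the Crab between 21 February and 7 March 2022. In the 2–8 keV band it found $p=(19.0\pm0.19)\%$ at position angle $145.5^\circ\pm0.29^\circ$ [17]. Faraday rotation is negligible at these energies. The inputs to (14) are as follows.

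1. The Crab lies at ecliptic longitude $84.1^\circ$ and latitude $-1.3^\circ$. On those dates its solar elongation $\vartheta$ was between $96^\circ$ and $112^\circ$, and $r_\oplus\ge0.988$ au. A ray reaching the Earth has $b=r_\oplus\sin\vartheta$ and $\Phi=\pi-\vartheta$. Hence $b\Phi\ge540$ s.
2. The great circle from the Crab to the Sun had position angle $87^\circ\pm1^\circ$. Thus $|u|\simeq0.19\sin117^\circ=0.17$. Allowing for $3\sigma$ errors, $|u|\ge0.15$.
3. The detected spectrum is a single-peaked continuum roughly 1 keV wide. Its polarization varies slowly, with $p=18.7\%$ at 2–4 keV and $20.2\%$ at 4–8 keV [17]. We adopt half this width, $\Delta\nu\ge1.2\times10^{17}$ Hz.

Equation (14) gives

$$
|\alpha|\le\frac{2}{\pi\,(1.2\times10^{17})(540)(0.15)}<7\times10^{-20}. \tag{15}
$$

More than 90% of the delay accumulates within 10 au of the Sun. We may therefore take $w_0$ to be the polarization arriving at the Solar System, and no model of the interstellar KR field is needed.

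**Constraint from Sgr A\*.** The bow-shock source IRS 21 [18, 19] lies about $3.6''$ from Sgr A\*, at position angle about $139^\circ$. It is thus at $b\simeq0.14$ pc $=1.4\times10^7$ s. We assume that the solution centred on Sgr A\* holds along the ray, and that the source lies within 1 pc of the black hole. Then $\Phi\ge0.14$ and $b\Phi\ge2\times10^6$ s.

After removal of the foreground, its $K_s$-band polarization is 6.1%, at an angle consistent with earlier measurements near $16^\circ$ [18]. We adopt $|u|\ge0.03$, which holds for any position angle between $-25^\circ$ and $33^\circ$. Faraday rotation is again negligible. With $\Delta\nu\ge10^{13}$ Hz, about half the filter width, we obtain

$$
|\alpha|\le1.1\times10^{-18}. \tag{16}
$$

**Constraint from M87\*.** At 230 GHz Faraday rotation matters [20]. It regenerates $\mathcal U$ from $\mathcal Q$, so (14) must be replaced. We consider an optically thin plasma with emission and Faraday rotation, and parametrize a ray by $\phi$.

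By (12), the birefringent phase grows at the constant rate $\kappa=\pi\nu\alpha b$, where $\nu$ is the observed frequency. The redshift-invariant Stokes parameters obey

$$
\frac{d\mathcal Q}{d\phi}=j_{\mathcal Q}-\rho\,\mathcal U,\qquad \frac{dW}{d\phi}=i\kappa W+h,\qquad h=j_W+\rho\,\mathcal Q . \tag{17}
$$

Here $j$ denotes emissivities and $\rho$ the Faraday coefficient. Let $I$ be the emerging intensity. We describe the plasma by a maximum Faraday depth $\mathcal F$ and a smallest angular scale $\delta$:

$$
\int|\rho|\,d\phi\le\mathcal F,\qquad \mathrm{TV}(\rho)\le\frac{2\mathcal F}{\delta},\qquad \mathrm{TV}(j_W)\le\frac{2I}{\delta}. \tag{18}
$$

In particular, $|\rho|\le\mathcal F/\delta$. Put $w=\sup_\phi|W|/I$. We have $|\mathcal Q|\le I$, and the first equation in (17) gives $\int|d\mathcal Q|\le I(1+\mathcal Fw)$.

The second equation is solved by $W(\phi)=\int_0^\phi h(\phi')\,e^{i\kappa(\phi-\phi')}d\phi'$. Integrating by parts,

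$$
|\kappa|\,wI\le\mathrm{TV}(h)\le\frac I\delta\,\big[\,2+2\mathcal F+\mathcal F(1+\mathcal Fw)\,\big].
$$

Since $w\ge|u|$, this yields

$$
|\alpha|\le\frac1{\pi\nu b\,\delta}\left[\frac{2+3\mathcal F}{|u|}+\mathcal F^2\right]. \tag{19}
$$

The image coefficient $\beta_2$ of [21] is the flux average of $(\mathcal Q+i\mathcal U)/I$ in exactly our radial basis. A circular beam only multiplies each ray's contribution by a real weight of modulus at most one. The 2017 data give $|\beta_2|\ge0.04$ and $-163^\circ\le\arg\beta_2\le-127^\circ$ [20], so $|\mathrm{Im}\,\beta_2|\ge0.0117$.

The ring lies at $b\simeq5\mu$. We attribute at least $0.01$ of this signal to rays with $b\ge2\mu=6.4\times10^4$ s. At least one such ray then has $|u|\ge0.01$. With $\nu=227$ GHz, Eq. (19) gives

$$
|\alpha|\le9\times10^{-11}\qquad(\mathcal F=100,\ \delta=0.01). \tag{20}
$$

These values of $\mathcal F$ and $\delta$ are assumptions. They admit a foreground screen of unit depth out to about $10^4b$. A smoother plasma, with $\mathcal F=10$ and $\delta=0.1$, gives $7\times10^{-13}$.

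Table I compares the results. Our entries are inequalities evaluated with published summary values and the stated inputs, rather than likelihood fits.

| System | Earlier limit | Polarimetric limit |
|---|---|---|
| M87\* | $-0.090\le\alpha\le0.009$ [5] | $\lvert\alpha\rvert\le9\times10^{-11}$ |
| Sgr A\* | $-0.060\le\alpha\le0.126$ [5]; a few $\times10^{-4}$ [6] | $\lvert\alpha\rvert\le1.1\times10^{-18}$ |
| Sun | $-6.1\times10^{-13}\le\alpha\le2.8\times10^{-14}$ [3] | $\lvert\alpha\rvert<7\times10^{-20}$ |

*Table I. Limits on the LV parameter of the QKR theory.*

For a general photon coupling, the same derivation holds with $s^2=1-\lambda$ for the extraordinary mode, and the limits apply to $\lambda$. It is Eq. (3) that makes them limits on $\alpha$.

The dyonic theory used in [6] is covered as well. Its radial and transverse permittivities are $1-\alpha$ and $(1-\alpha)/(1-2\alpha)$. Their ratio is $s^2=1-2\alpha$, so the limits become twice as strong.

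## V. Testing the QKR BH with QPOs

A neutral massive particle in (4) obeys $\sigma^2\dot r^2=\mathcal E^2-f(1+\mathcal L^2/r^2)$. Perturbing a circular orbit at $x=r/\mu$ gives the frequencies with respect to $T$:

$$
\Omega_\theta^2=\frac{f'}{2r}=\frac{x-\zeta}{\mu^2x^4},\qquad
\Omega_r^2=\frac1{\sigma^2}\Big(\frac{ff''}2-f'^2+\frac{3ff'}{2r}\Big)=\frac{x^3-6x^2+9\zeta x-4\zeta^2}{\sigma^2\mu^2x^6}. \tag{21}
$$

For $\alpha=Q=0$ this gives $\Omega_r^2=M(r-6M)/r^4$. The explicit radial frequency printed in [5] reduces instead to $M(r-2M)/r^4$, which does not vanish at the innermost stable orbit.

In the forced resonance model used in [5], $\nu_L=\nu_\theta$ and $\nu_U=\nu_\theta+\nu_r$. A 3:2 ratio then means $\Omega_r=\Omega_\theta/2$. With $z=\zeta/x$, the two observed frequencies impose

$$
(2\pi\mu\nu_L)^2=\frac{1-z}{x^3},\qquad 1-\alpha=\frac{4(x-6+9z-4z^2)}{x(1-z)} . \tag{22}
$$

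These are two equations for the three unknowns $(x,z,\alpha)$. Even with a known mass, a twin peak determines only a curve in the $(\alpha,\zeta)$ plane.

The bounds of Sec. IV allow us to set $\alpha=0$, which gives

$$
x=\frac{24-36z+16z^2}{3+z}. \tag{23}
$$

Stable orbits have $x\ge4$, so $0\le z\le1/4$. On this interval $-2.1<d\ln x/dz<-1.8$. Both $\zeta=zx$ and $(1-z)/x^3$ therefore increase with $z$, and the data select at most one charge. Table II gives the solutions for the data quoted in [5].

| Source | $\mu/M_\odot$ | $\nu_L$ (Hz) | $z$ | $x$ | $\lvert Q\rvert/M$ |
|---|---|---|---|---|---|
| GRO J1655–40 | $6.30\pm0.27$ | $300\pm5$ | 0.122 | 6.35 | $0.88^{+0.05}_{-0.06}$ |
| XTE J1550–564 | $9.10\pm0.60$ | $184\pm5$ | 0.070 | 7.02 | $0.70^{+0.11}_{-0.17}$ |

*Table II. Charges required by an exact 3:2 forced resonance. Errors are propagated from $\mu$ and $\nu_L$.*

Without polarimetry, the same data would be fitted equally well by $Q=0$, with $\alpha=0.62$ and $0.34$ respectively. The charges in Table II are astrophysically implausible. They most likely compensate for the spin that the static model omits, and should not be read as detections.

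## VI. Conclusion

The coupling that allows the QKR BH to exist also splits light into two modes. We obtained their exact wave equations, their shadows and their relative delay. The delay washes out any polarization oblique to the direction of the central mass, so the observation of such polarization bounds $\alpha$.

The resulting limits improve on those of [5] by about nine orders of magnitude for M87\* and seventeen for Sgr A\*. The solar limit, $|\alpha|<7\times10^{-20}$, narrows the best earlier interval by more than six orders. The values $\alpha\simeq-0.2$ and $-0.3$ inferred from QPOs are excluded, and within this theory $\alpha$ can have no measurable effect on shadow sizes or QPO frequencies.

These limits rely on the photon action (1) and on a radial KR background along the ray. They do not constrain $\alpha$ in a theory with minimally coupled photons, or with only a nonbirefringent coupling such as $B^2F^2$. The M87\* limit also depends on the plasma model and neglects spin. Extending the mode separation to a rotating solution would be the natural next step.
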